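\documentclass[aip,cha,preprint,numerical]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\e{\varepsilon}
\def\w{\omega}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Quantifying irregular synchrony in globally coupled populations from a single unit
with the acceleration order parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We address the inference of collective synchrony from a record of one unit of a globally coupled
population. The Wiener order parameter solves this problem for periodic and quasiperiodic mean
fields, but it vanishes for mixing chaotic ones. We construct an order parameter that needs no
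regularity of the collective dynamics. It correlates the accelerations of the unit in two adjacent
time windows. For fully observed units driven by independent white noises, we prove two-sided
bounds that hold for any population size $N$, record length $T$, and initial state, without
stationarity or ergodicity. If the unit responds to all mean fields through a coupling with zero
spatial mean, and its equation is a combination of known basis functions with unknown
coefficients, the new parameter is equivalent to the variance of the mean fields up to an error of
order $T^{-1/2}+N^{-1}$. If only a smoothness bound is known, synchrony is detected down to any
power less than one of this error. Two examples show what obstructs single-unit inference outside
our setting.
\end{abstract}

\keywords{oscillatory ensembles, synchrony, order parameter, collective chaos, data analysis}
\maketitle

\begin{quotation}
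A member of a synchronized population feels the collective rhythm. If the rhythm is periodic, long
averaging separates it from the member's own noise. If it is chaotic, both components lose memory,
and the separation seems impossible. We show that it is possible at short times. A suitably
corrected acceleration of a noisy unit is uncorrelated between adjacent time windows when the
surrounding field is steady. When this field varies, regularly or not, a positive correlation
remains, and it measures the collective motion.
\end{quotation}

\section{Introduction}
\label{sec:intro}

Large populations of coupled units can develop macroscopic motion~\cite{Winfree,Kuramoto}, whose
traditional measure is the variance of the mean field~\cite{Ginzburg,Hansel}. To obtain this
variance, one has to record several units at once. Pikovsky and Rosenblum~\cite{PR24} showed that
one unit can suffice. Their Wiener order parameter (WOP) is
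\begin{equation}
W=\lim_{L\to\infty}\frac1L\int_0^L\Gamma^2(\tau)\,\dd\tau\;,
\label{eq:wop}
\end{equation}
where $\Gamma$ is the autocorrelation function (ACF) of an observable of the unit. It selects the
discrete spectrum, which an irregular unit inherits from a regular mean field. The approach was
later extended to spike trains~\cite{PR25}, and the coherence of the periodic collective mode was
explored in Ref.~\onlinecite{PBI}. Other recent works study, numerically, early warning signals from
a few nodes of a network~\cite{Kato}, or estimate the coefficients of a mean-field model from one
particle~\cite{PZ}.

Two difficulties remain.
\begin{enumerate}
\item The mean field can be irregular, due to collective chaos~\cite{Nakagawa,Shibata,Leon} or to
common forcing. Then $\Gamma$ decays and $W=0$, however strong the synchrony. This case is left
open in Ref.~\onlinecite{PR24}.
\item In a finite population even a periodic mode has a finite coherence time. The WOP must then be
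evaluated in a window of lags between two time scales, and we know of no error bounds for this
procedure.
\end{enumerate}

We resolve both for noisy units whose state is observed. We introduce the acceleration order
parameter (AOP) and prove that it (i) detects synchrony from one unit for periodic, quasiperiodic,
and chaotic mean fields alike; (ii) is, under a natural condition on the coupling, equivalent to
the mean-field variance, with an error $T^{-1/2}+N^{-1}$ that does not depend on any coherence or
mixing time of the collective motion; (iii) can be used without a model of the unit. The units may be
non-identical and multidimensional. To our knowledge, no single-unit measure with property (i) was
available.

Our tools come from the theory of reciprocal diffusions. The fields $a$ and $B$ below are the
reciprocal characteristics of Krener and Clark~\cite{Krener,Clark}, and $a$ is a version of
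Nelson's mean acceleration~\cite{Nelson,Zambrini}. The orthogonality relation~\eqref{eq:orth} is a
case of the duality formula of R{\oe}lly and Thieullen~\cite{RT}. We also use the stability of the
forced Burgers equation, an idea going back to Sinai~\cite{Sinai}, and the usual coupling argument
of mean-field theory~\cite{Sznitman}. The AOP can be viewed as a test of the Markov property,
cf.~Ref.~\onlinecite{AFJ}. What we add is a statistic that cannot stay near zero under a varying
hidden field, and its comparison with the variance of that field.

Section~\ref{sec:gc} defines the AOP and states the main result, and Section~\ref{sec:proof} proves
it. Section~\ref{sec:ex} applies it to active rotators and to the Kuramoto model.
Section~\ref{sec:lim} treats common forcing and the limits of single-unit inference, and
Section~\ref{sec:con} discusses the outcome.

\section{Irregular mean fields and their characterization}
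\label{sec:gc}

\subsection{General mean-field coupling}

We take $N$ units with states $x_k$ on the torus $\mathbb{T}^d=\mathbb{R}^d/(2\pi\mathbb{Z})^d$,
coupled through finitely many global variables $H=(Y,Z)$:
\begin{equation}
\dd x_k=f_k(x_k,H)\,\dd t+\sigma\,\dd w_k\;,\qquad
\dot Z=F(H)\;,\qquad Y=\frac1N\sum_{k=1}^N y(x_k)\;.
\label{eq:model}
\end{equation}
Here $w_k$ are independent Wiener processes and $\sigma>0$. The functions $f_k,F,y$ and their
derivatives of each order are bounded uniformly in $k$ and $N$, and $Z$ stays in a fixed bounded
set. The initial state is arbitrary and independent of the noises. Nothing else is assumed about
the collective dynamics.

We observe $x=x_1$ for $0\le t\le T+1$, $T\ge1$, and unwrap it to $\mathbb{R}^d$. The force acting
on this unit is the vector field $f_t=f_1(\cdot,H_t)$. Brackets $\av{\cdot}$ denote the time
average over $[0,T]$, $\E$ the expectation, $\|\cdot\|$ the $L^2$ norm for the normalized volume on
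$\mathbb{T}^d$, and $\|\cdot\|_r$ the Sobolev norm of order $r$. We put
$\Var(A)=\av{|A-\av{A}|^2}$, with the $L^2$ norm for fields, and
\[
V=\Var(H)\;,\qquad V_f=\Var(f)\;.
\]
Thus, $V$ is the traditional order parameter, and $V_f$ is the part of the collective motion felt by
the observed unit. Both refer to the realization and the time interval actually observed. As in
Ref.~\onlinecite{PR24}, synchrony means that the mean fields vary macroscopically in time.

\subsection{Single-unit observations}

Let $H'=\bigl(N^{-1}\sum_k(f_k\cdot\nabla y+\tfrac{\sigma^2}{2}\Delta y)(x_k),\,F(H)\bigr)$ be the
drift of $H$, and $f'_t=\partial_Hf_1(\cdot,H_t)\,H'_t$. We define a vector field $a_t$ and an
antisymmetric matrix field $B_t$,
\begin{equation}
a_t=f'_t+\nabla\Bigl(\frac12|f_t|^2+\frac{\sigma^2}{2}\dv f_t\Bigr)\;,\qquad
B_t^{ij}=\partial_jf_t^i-\partial_if_t^j\;,
\label{eq:char}
\end{equation}
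and write $\theta_t=(a_t,B_t)$. Informally, the unit obeys a Newton equation
$\ddot x=a_t(x)+B_t(x)\dot x+\text{noise}$, and this noise is uncorrelated at different times. If
$H$ is steady, a single time-independent pair $\theta=(\alpha,\beta)$ therefore removes all
correlations of $\ddot x$. If $H$ varies, $\theta_t-\theta$ cannot vanish for all $t$. Being
continuous in time, it has a positive correlation at short lags. We now turn this into a statistic.

Choose $h\le1/2$ and take the windows $I=[t,t+h]$ and $J=[t+h,t+2h]$. Let $\psi_I$ be the symmetric
tent function on $I$ with unit integral, and $\Delta_I$ the increment of $x$ over $I$. The residual
acceleration in $I$ is
\begin{equation}
r_I(\theta)=\frac{4}{h^2}\bigl[x(t+h)-2x(t+h/2)+x(t)\bigr]
-\int_I\psi_I\,\bigl[\alpha(x)\,\dd s+\beta(x)\circ\dd x\bigr]\;,
\label{eq:res}
\end{equation}
where $\circ$ denotes the Stratonovich integral. The first term equals $-\int\dot\psi_I\,\dd x$.
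With the same definitions for $J$, the AOP is
\begin{equation}
Q=\inf_{\theta\in\mathcal{K}}\av{q_t(\theta)}\;,\qquad
q_t(\theta)=\chi\;r_I(\theta)\cdot r_J(\theta)\;,\qquad
\chi=1+\frac{\Delta_I\cdot\Delta_J}{h}\;.
\label{eq:aop}
\end{equation}
The weight $\chi$ serves to detect variations of $B_t$. For $d=1$ there is no $\beta$, and one may
take $\chi=1$; the proof is the same.

The trial set $\mathcal{K}$ is a convex set of pairs that contains all $\theta_t$, and on which
$\|\theta\|_p\le\rho$. Here $p\ge2\nu$ and $\nu=d+1$, so that $\|\cdot\|_\nu$ controls the $C^1$
norm. We characterize $\mathcal{K}$ by numbers $\lambda\ge1$, $\mu\ge0$ such that
\begin{equation}
\|u\|_\nu^2\le\lambda\|u\|^2+\mu
\label{eq:interp}
\end{equation}
whenever $u$ is the $\alpha$-part or the $\beta$-part of a difference of two elements of
$\mathcal{K}$. Two choices are of interest.

(a) \emph{Known basis functions.} Suppose that $f_1(\cdot,H)$ is a combination of finitely many
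known smooth fields, with unknown $H$-dependent coefficients. By Eq.~\eqref{eq:char}, $\theta_t$
lies in a known finite-dimensional space. For a ball $\mathcal{K}$ in this space, $\mu=0$ and
$\lambda$ is a constant. Finding $Q$ amounts to minimizing a quadratic polynomial over a ball.

(b) \emph{No model.} Let $\mathcal{K}$ be the whole ball $\|\theta\|_p\le\rho$, with
$p=(j+1)\nu$ and integer $j\geq2$. Splitting the Fourier series at $(1+|k|^2)^\nu=\lambda$ gives
Eq.~\eqref{eq:interp} for every $\lambda\ge1$, with $\mu=4\rho^2\lambda^{-j}$.

\subsection{Relation to the mean-field variance}

Below, $c,C,\gamma$ are positive constants that can change from line to line. They depend on
$\sigma,\rho,p$, the dimensions, and the bounds on the model, but not on $N,T,h,\lambda,\mu$, or
the initial state. We set
\[
\delta=T^{-1/2}+N^{-1}
\]
and write $\Err$ for any nonnegative random variable with $\E\,\Err\le C\delta$.

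Let $m_t=\int f_t\,\dd x$ be the spatial mean of the force. We say that the coupling has \emph{zero
mean} if $\int f_1(x,H)\,\dd x$ does not depend on $H$. This holds for all Kuramoto--Daido couplings
and all couplings through a potential. We put $\mathcal{V}=V_f$ in this case. For a general coupling
we fix any lag $\tau>0$ and put
\begin{equation}
\mathcal{V}=(1+\tau^2)^{-1}\av{\|f_{t+\tau}-f_t\|^2}\;.
\label{eq:sf}
\end{equation}

\begin{theorem}
There is a constant $c_0>0$ such that for all $N\ge1$, $T\ge1$, and $h\le1/2$ with
$\lambda\sqrt h\le c_0$,
\begin{equation}
c\,\mathcal{V}-C\sqrt h\,V-\frac{C\mu}{\sqrt h}-\frac{\Err}{h^3}
\;\le\;Q\;\le\;\frac{CV}{h}+\frac{\Err}{h^3}\;.
\label{eq:main}
\end{equation}
The constants do not depend on $\tau$.
\end{theorem}

We say that the unit \emph{responds to all mean fields} if
$\|f_1(\cdot,H)-f_1(\cdot,\tilde H)\|\ge c|H-\tilde H|$ on a set in which $H_t$ stays. Then
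$V_f\ge cV$. For a zero-mean coupling and small $h$, the second term on the left of
Eq.~\eqref{eq:main} is thus absorbed by the first one. Choice (a) gives the following.

\begin{corollary}
\label{cor:a}
Let the coupling have zero mean, let the unit respond to all mean fields, and let $\mathcal{K}$ be as
in \textup{(a)}. For every sufficiently small fixed $h$, with constants now depending on $h$,
\begin{equation}
cV-\Err\le Q\le CV+\Err\;,\qquad \E\,\Err\le C\bigl(T^{-1/2}+N^{-1}\bigr)\;.
\label{eq:equiv}
\end{equation}
\end{corollary}

For comparison, Ref.~\onlinecite{PR24} finds $W\sim T^{-1}$ in asynchrony. Since $W$ scales as a
squared variance, this is the same floor $T^{-1/2}$.

\begin{corollary}
\label{cor:b}
Let $\mathcal{K}$ be as in \textup{(b)}. Given $0<b<1$, choose $j$ with $b'=(j-1)/(j+5)>b$, take
$h=\delta^{2/(j+5)}$, and declare synchrony if $Q>\delta^{(b+b')/2}$. For small $\delta$, each of the
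following events has probability at most $C\delta^{(b'-b)/2}$:
\begin{enumerate}
\item $V\le C\delta$, but synchrony is declared;
\item $\mathcal{V}$ exceeds a fixed positive number, but synchrony is not declared;
\item $V\ge\delta^b$, but synchrony is not declared (here the coupling has zero mean and the unit
responds to all mean fields).
\end{enumerate}
\end{corollary}

Indeed, with $\lambda=c_0h^{-1/2}$, both $\mu h^{-1/2}$ and $h^{-3}\delta$ are at most
$C\delta^{b'}$, and so is $\delta/h$. Since $V\le C$ and $h\to0$, each of the three events forces
$h^{-3}\Err\ge c\,\delta^{(b+b')/2}$ in Eq.~\eqref{eq:main}, and Markov's inequality applies. One may
replace $\delta$ by any larger small number, so only a lower bound on $N$ is needed.

\section{Derivation of the bounds}
\label{sec:proof}

We first show that the variations of $\theta_t$ are bounded from above by $V$ and from below by
$\mathcal{V}$. Then we show that $Q$ measures these variations. The system is considered for all
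$t\ge0$, and $\mathcal{F}_t$ denotes its history up to time $t$.

\subsection{Diffusion in a bounded force field}

Let $P_{s,s+u}g=\E[g(x(s+u))\,|\,x(s)=\cdot\,]$ for a diffusion
$\dd x=v(x,t)\,\dd t+\sigma\,\dd w$ on $\mathbb{T}^d$ with bounded $v$. We use three standard
facts, whose constants depend only on $d$, $\sigma$, and $\sup|v|$. First, by Aronson's
bounds~\cite{Aronson}, the transition density over unit time lies between $c$ and $C$. Second, by
Doeblin's argument, $P_{s,s+u}$ therefore contracts $\max g-\min g$ by a factor $Ce^{-\gamma u}$.
Third,
\begin{equation}
\|\nabla P_{s,s+u}g\|\le Ce^{-\gamma u}\min\bigl(u^{-1/2}\|g\|,\;\|\nabla g\|\bigr)\;,
\label{eq:grad}
\end{equation}
and the same holds in the supremum norm. For $u\le2$, Eq.~\eqref{eq:grad} follows from Duhamel's
formula around the heat semigroup and the singular Gronwall inequality. For $u>2$, subtract the mean
of $g$ and split the propagator into three factors. The factor for the last time unit maps $L^2$ to
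$L^\infty$, the middle one contracts the oscillation, and the one for the first time unit supplies
the gradient.

\subsection{Variations of collective observables}

We call $A=\Phi(H,G)$, with $G=N^{-1}\sum_kg_k(x_k,H)$, a \emph{collective observable} if $\Phi$ and
the vector functions $g_k$ are bounded, with all derivatives, uniformly in $k$ and $N$. The
derivatives of $A$ with respect to any single $x_k$ are $O(1/N)$. Hence It\^o's formula gives
\begin{equation}
\dd A=A'\,\dd t+\dd M^A\;,
\label{eq:ito}
\end{equation}
where the leading part $A'$ of the drift is again a collective observable. The \emph{remainder} $M^A$
has drift and quadratic variation of size $O(1/N)$ per unit time. The values of $f_t$, $\theta_t$,
and their spatial derivatives at any point are collective observables, uniformly in this point, and
$f'_t$ agrees with its earlier definition. By integration over the torus, the next lemma therefore
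applies to these fields in any Sobolev norm of integer order.

\begin{lemma}
\label{lem:coll}
For a collective observable, $\Var(A)+\av{|A'|^2}\le CV+\Err$.
\end{lemma}

\begin{proof}
Let $L=\sqrt T$. Times $t<L$ contribute at most $CL/T\le C\delta$ to the averages. For $t\ge L$,
freeze the fields at $H_*=H_{t-L}$. Let $P^k_u$ and $\pi_{k,H_*}$ be the semigroup and the invariant
measure of unit $k$ in the frozen field, and let $U_k(s)=P^k_{t-s}g_k(\cdot,H_*)$. It\^o's formula
yields
\begin{multline*}
g_k(x_k(t),H_*)=U_k(t-L,x_k(t-L))\\
+\int_{t-L}^t\nabla U_k(s,x_k)\cdot\bigl\{[f_k(x_k,H_s)-f_k(x_k,H_*)]\,\dd s+\sigma\,\dd w_k\bigr\}\;.
\end{multline*}
Put $\bar G(H)=N^{-1}\sum_k\int g_k(\cdot,H)\,\dd\pi_{k,H}$. Averaging over $k$ and using
Eq.~\eqref{eq:grad}, we get
\[
|G_t-\bar G(H_*)|\le C|H_t-H_*|+C\int_0^Le^{-\gamma u}|H_{t-u}-H_*|\,\dd u+Ce^{-\gamma L}
+|\mathcal{M}_t|\;,
\]
where $\E|\mathcal{M}_t|^2\le C/N$ because the noises are independent. The function $\bar G$ is
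Lipschitz, by Eq.~\eqref{eq:grad} and the identity
\[
\int g\,(\dd\pi_{k,H}-\dd\pi_{k,H_*})=\int_0^\infty\!\!\int
[f_k(\cdot,H)-f_k(\cdot,H_*)]\cdot\nabla P^k_ug\;\dd\pi_{k,H}\,\dd u\;.
\]
For each $u\in[0,L]$ we have $T^{-1}\int_L^T|H_{t-u}-\av H|^2\dd t\le V$. Comparing $A_t$ with the
constant $\Phi(\av H,\bar G(\av H))$, we obtain $\Var(A)\le CV+\Err$. The same bound holds for
$\Var(A')$. Finally, $\av{A'}=(A_T-A_0-M^A_T+M^A_0)/T$, so that $|\av{A'}|^2=\Err$.
\end{proof}

\subsection{From the acceleration to the force}

Equation~\eqref{eq:char} is a backward Burgers equation for $f_t$ with the forcing $a_t$. Its
stability implies that $f_t$ cannot vary unless $\theta_t$ does.

\begin{lemma}
\label{lem:burg}
$\mathcal{V}\le C\Var(\theta)+\Err$.
\end{lemma}

\begin{proof}
Let $n_t=\int_0^te^{-(t-s)}\dd M^f_s$. Then $\E\|n_t\|_1^2\le C/N$, and $n_t$ is bounded pathwise, as
one sees by writing $\dd M^f=\dd f-f'\dd s$ and integrating by parts. The field $\tilde f=f-n$ is
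differentiable in time, with $\partial_t\tilde f=f'+n$.

Fix two times $t,t'$ and write $[X]_u=X_{t+u}-X_{t'+u}$ and $v_u=(f_{t+u}+f_{t'+u})/2$.
Equation~\eqref{eq:char} gives
\begin{equation}
\partial_u[\tilde f]+\nabla\Bigl(v\cdot[f]+\frac{\sigma^2}{2}\dv[f]\Bigr)=[a]+[n]\;.
\label{eq:diff}
\end{equation}
Let $\Pi=\Delta^{-1}\dv$ and $\phi=\Pi[\tilde f]$. The Helmholtz decomposition reads
\[
[f]=\nabla\phi+z\;,\qquad z=\nabla\Pi[n]+[m]+[f]^\perp\;,
\]
where $[f]^\perp$ has zero divergence and zero mean. In Fourier space one sees that
$\|[f]^\perp\|\le\|[B]\|$. Applying $\Pi$ to Eq.~\eqref{eq:diff}, we obtain, up to a function of $u$
alone,
\[
\partial_u\phi+v\cdot\nabla\phi+\frac{\sigma^2}{2}\Delta\phi=g\;,\qquad
g=\Pi([a]+[n])-v\cdot z-\frac{\sigma^2}{2}\dv[n]\;.
\]
Both $\|z_u\|$ and $\|g_u\|$ are at most $C\varrho_u$, where
$\varrho_u=\|[\theta]_u\|+|[m]_u|+\|[n]_u\|_1$.

For each realization this is a deterministic backward Kolmogorov equation with bounded drift $v$.
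Therefore $\nabla\phi_0=\nabla P_{0,L}\phi_L-\int_0^L\nabla P_{0,u}g_u\,\dd u$ for any $L$. We let
$L\to\infty$ and use Eq.~\eqref{eq:grad} and the Cauchy--Schwarz inequality:
\begin{equation}
\|f_t-f_{t'}\|^2\le C\varrho_0^2+C\int_0^\infty u^{-1/2}e^{-\gamma u}\varrho_u^2\,\dd u\;.
\label{eq:pair}
\end{equation}

For a zero-mean coupling, $[m]=0$, and we average Eq.~\eqref{eq:pair} over $t,t'\in[0,T]$. The left
side gives $2V_f$. The term $\|[\theta]_u\|^2$ gives at most $2\Var(\theta)+Cu/T$, and the terms with
$n$ give $\Err$. This proves the claim.

For a general coupling we may assume $\tau\le\sqrt T$, since otherwise $\mathcal{V}\le C/T$. We set
$t'=t+\tau$ and average over $t$. The term $\|[\theta]_u\|^2$ gives at most
$4\Var(\theta)+C(u+\tau)/T$. By Eq.~\eqref{eq:char}, $m'=\int a\,\dd x$, and $|\av{m'}|^2=\Err$ as in
Lemma~\ref{lem:coll}. Hence $\av{|m'|^2}\le\Var(\theta)+\Err$, and Eq.~\eqref{eq:ito} gives
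\[
\av{|[m]_u|^2}\le2\tau^2\av{|m'|^2}+C\tau^2(u+\tau)/T+(1+\tau^2)\Err\;,
\]
with $\E\,\Err\le C\delta$ uniformly in $u$. Substituting in Eq.~\eqref{eq:pair} and dividing by
$1+\tau^2$ completes the proof.
\end{proof}

\subsection{Elimination of the individual noise}

For $t\ge1$ let $\E_t=\E[\,\cdot\,|\mathcal{F}_{t-1}]$, and put
\[
|\theta|_r^2=\|\alpha\|_r^2+\frac1h\|\beta\|_r^2\;,\qquad
D_t=\frac1{2h}\int_t^{t+2h}\|\theta'_s\|_\nu^2\,\dd s\;.
\]

\begin{lemma}
\label{lem:win}
If $\lambda\sqrt h\le c_0$, then for every $\theta\in\mathcal{K}$
\begin{align}
\E_tq_t(\theta)&\ge c\,\E_t|\theta_t-\theta|_0^2-C\sqrt h\,\E_tD_t-C\mu h^{-1/2}-Ch^{-3}N^{-1}\;,
\label{eq:low}\\
\E_tq_t(\theta)&\le C\,\E_t|\theta_t-\theta|_\nu^2+C\,\E_tD_t+Ch^{-3}N^{-1}\;.
\label{eq:up}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: removing the feedback.} On $[t-1,t+2h]$ consider an auxiliary system with the same
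initial state and the same noises, in which the argument $x_1$ of $Y$, and of every collective
observable, is frozen at $x_1(t-1)$. The first unit still moves in the resulting field. The interval
has length at most $2$ and the noise is additive. By Gronwall's lemma, all unit states and collective
observables in the two systems differ pathwise by at most $C/N$, and so do the drifts of the first
unit. Each moment norm of $r_I$ is $O(h^{-3/2})$, and it changes by $O(h^{-1}N^{-1})$. Those of $\chi$
are $O(1)$ and change by $O(1/N)$. Hence every term in Eqs.~(\ref{eq:low},\ref{eq:up}) changes by at
most $Ch^{-3}N^{-1}$.

In Steps 2 and 3 we work in the auxiliary system, keeping the notation. Equation~\eqref{eq:ito}
remains valid there, since the frozen unit contributes $O(1/N)$ to the drifts. Let $\mathcal{G}$ be
generated by $\mathcal{F}_{t-1}$ and all $w_k$ with $k\ge2$. The fields $f_s$ and $\theta_s$ are now
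$\mathcal{G}$-measurable, while the increments of $w=w_1$ after $t-1$ are independent of
$\mathcal{G}$.

\emph{Step 2: orthogonality.} We write $\psi=\psi_I$ and sum over repeated indices. Since $\psi$
vanishes at the ends of $I$,
\[
-\int\dot\psi\,\dd x^i=\int\psi\,\dd[f^i_s(x_s)]-\sigma\int\dot\psi\,\dd w^i\;.
\]
By It\^o's formula, $\dd[f^i_s(x_s)]=f'^{\,i}\dd s+\dd M^{f,i}_s(x_s)+\partial_jf^i\circ\dd x^j$, and
\[
\partial_jf^i\circ\dd x^j=B^{ij}\circ\dd x^j
+\partial_i\Bigl(\frac12|f|^2+\frac{\sigma^2}{2}\dv f\Bigr)\dd s+\sigma\,\partial_if^j\,\dd w^j\;.
\]
There is no cross variation of the field with $w$. Consequently $r_I=R_I+\mathcal{N}_I$, where
\begin{align}
R_I&=\int_I\psi\,\bigl[(a_s-\alpha)(x_s)\,\dd s+(B_s-\beta)(x_s)\circ\dd x_s+\dd M^f_s(x_s)\bigr]\;,
\label{eq:R}\\
\mathcal{N}_I^i&=\sigma\int_I\bigl(\psi\,\partial_if_s(x_s)-\dot\psi\,\mathbf{e}_i\bigr)\cdot\dd w\;,
\notag
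\end{align}
and $\mathbf{e}_i$ is the $i$th basis vector. We claim that
\begin{equation}
\E\bigl[\mathcal{N}_I\,\big|\,\mathcal{G},\ x_s\text{ for }s\text{ outside the interior of }I\bigr]=0\;.
\label{eq:orth}
\end{equation}
To see this, condition on $\mathcal{G}$. The shifted path $x+\kappa\psi\mathbf{e}_i$ solves the same
equation as $x$, driven by $w+\int u^\kappa\dd s$, where
$\sigma u^\kappa=\kappa\dot\psi\mathbf{e}_i+f_s(x)-f_s(x+\kappa\psi\mathbf{e}_i)$. By Girsanov's
theorem, it has the law of $x$ under the weight
$\exp(-\int u^\kappa\cdot\dd w-\frac12\int|u^\kappa|^2\dd s)$. The shift does not change the path
outside the interior of $I$, so the conditional mean of the weight, given this part of the path, is
$1$. As $u^\kappa/\kappa$ is bounded and converges uniformly, the weight is differentiable in $L^2$ at
$\kappa=0$. Its derivative is $\mathcal{N}_I^i/\sigma^2$, which proves Eq.~\eqref{eq:orth}. The same
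holds for $J$.

Given $\mathcal{G}$, the quantities $r_I$, $\mathcal{N}_I$, and thus $R_I$ depend only on the path in
$I$, and likewise for $J$. The weight $\chi$ depends only on the end points of the windows.
Equation~\eqref{eq:orth} therefore gives
$\E_t[\chi\,\mathcal{N}_I\cdot r_J]=\E_t[\chi\,R_I\cdot\mathcal{N}_J]=0$, i.e.,
\begin{equation}
\E_tq_t(\theta)=\E_t[\chi\,R_I\cdot R_J]\;.
\label{eq:exact}
\end{equation}
The large terms $\mathcal{N}\sim h^{-3/2}$ have dropped out exactly.

\emph{Step 3: positivity.} Let $\alpha_0=(a_t-\alpha)(x_t)$ and $\beta_0=(B_t-\beta)(x_t)$. For both
windows define
\[
R_I^0=\alpha_0+\sigma\beta_0\int_I\psi_I\,\dd w\;,\qquad \xi_I=\frac{\sigma}{\sqrt h}\int_I\dd w\;,
\]
and let $\chi^0=1+\xi_I\cdot\xi_J$. Given $\mathcal{G}$ and $x_t$, the pairs $(R_I^0,\xi_I)$ and
$(R^0_J,\xi_J)$ are independent. Moreover, $R_I^0$ has mean $\alpha_0$, and $R^0_I\xi_I^{\mathsf T}$ has
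mean $\sigma^2h^{-1/2}\beta_0$. Hence
\begin{equation}
\E[\chi^0R^0_I\cdot R^0_J\,|\,\mathcal{G},x_t]=|\alpha_0|^2+\frac{\sigma^4}{h}|\beta_0|^2\;,
\label{eq:pos}
\end{equation}
with the Frobenius norm of $\beta_0$. Given $\mathcal{G}$, the density of $x_t$ on the torus lies
between $c$ and $C$. The average of Eq.~\eqref{eq:pos} over $x_t$ thus lies between
$c|\theta_t-\theta|_0^2$ and $C|\theta_t-\theta|_0^2$.

It remains to bound the error. Put
\[
K=|\theta_t-\theta|_\nu\;,\qquad \Lambda=\sup_{t\le s\le t+2h}\|\theta_s-\theta_t\|_\nu\;.
\]
Both are $\mathcal{G}$-measurable. The $C^1$ norms of $a_t-\alpha$ and $B_t-\beta$ are at most $CK$ and
$C\sqrt hK$, respectively. Write $R_I=R^0_I+e_I+\ell_I$, where $\ell_I$ is the $\dd M^f$ term of
Eq.~\eqref{eq:R}. Then $e_I$ is the sum of
\begin{gather*}
\int_I\psi\,[(a_s-\alpha)(x_s)-\alpha_0]\,\dd s\;,\qquad
\sigma\int_I\psi\,[(B_s-\beta)(x_s)-\beta_0]\,\dd w\;,\\
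\int_I\psi\,\Bigl[(B_s-\beta)f_s+\frac{\sigma^2}{2}\dv(B_s-\beta)\Bigr](x_s)\,\dd s\;.
\end{gather*}
We have $\int\psi^2\dd s\le C/h$, and the moment norms of $x_s-x_t$ are $O(\sqrt h)$. By the
Burkholder--Davis--Gundy inequality, the $L^4$ norms given $\mathcal{G}$ are at most $CK$ for $R_I^0$,
$C(\sqrt hK+\Lambda/\sqrt h)$ for $e_I$, $C$ for $\chi$, and $C\sqrt h$ for $\chi-\chi^0$. Also,
$\E_t|\ell_I|^4\le C(Nh)^{-2}$. The same bounds hold for $J$. Young's inequality gives
\[
|R_I\cdot R_J-R_I^0\cdot R_J^0|\le\sqrt h\,\bigl(|R_I^0|^2+|R_J^0|^2\bigr)
+\frac{C}{\sqrt h}\bigl(|e_I+\ell_I|^2+|e_J+\ell_J|^2\bigr)\;.
\]
By Eq.~\eqref{eq:ito} and Doob's inequality, $\E_t\Lambda^2\le Ch^2\E_tD_t+C/N$. Together, these bounds
yield
\begin{equation}
\bigl|\E_t[\chi R_I\cdot R_J]-\E_t[\chi^0R_I^0\cdot R_J^0]\bigr|
\le C\sqrt h\,\E_t(K^2+D_t)+Ch^{-3/2}N^{-1}\;.
\label{eq:err}
\end{equation}

We combine Eqs.~(\ref{eq:exact}--\ref{eq:err}) and return to the original system by Step 1. This gives
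Eq.~\eqref{eq:up}. For Eq.~\eqref{eq:low}, we note that $\theta_t,\theta\in\mathcal{K}$, so
$K^2\le\lambda|\theta_t-\theta|_0^2+2\mu/h$ by Eq.~\eqref{eq:interp}. If $c_0$ is small, the resulting
term $C\lambda\sqrt h\,\E_t|\theta_t-\theta|_0^2$ is absorbed by the positive one.
\end{proof}

\subsection{Finite observation time}

Let $X_t$ be $\mathcal{F}_{t+1}$-measurable, with $\E X_t^2\le X_*^2$. The differences $X_t-\E_tX_t$
are orthogonal at times more than $2$ apart. Therefore
\begin{equation}
\E\,\Bigl|\av{X}-\frac1T\int_1^T\E_tX_t\,\dd t\Bigr|\le CX_*T^{-1/2}\;.
\label{eq:lln}
\end{equation}
No mixing is needed for this bound.

To make it uniform in $\theta\in\mathcal{K}$, we expand $\theta$ in a Fourier series. Its coefficient
with wave vector $k$ is at most $C(1+|k|)^{-p}$. The residual $r_I$ is affine in these coefficients,
and the factor multiplying the $k$th one has moment norms at most $Ch^{-1/2}(1+|k|)$. Since $p>d+1$,
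the resulting double series for $q_t(\theta)$ converges absolutely. Applying Eq.~\eqref{eq:lln} term
by term gives an error at most $h^{-3}\Err$, simultaneously for all $\theta$. The same argument
applies to $|\theta_t-\theta|_r^2$ for $r=0,\nu$. There the part quadratic in $\theta$ is not random,
and the factors in the linear part are at most $C/h$ because $p\ge2\nu$. The series are continuous in
$\theta$, so Lemma~\ref{lem:win} also holds almost surely for all $\theta$ at once.

We apply Eq.~\eqref{eq:lln} to $D_t$ as well. By Lemma~\ref{lem:coll},
$\av{D}\le\av{\|\theta'\|_\nu^2}+C/T\le CV+\Err$. Integrating Eqs.~(\ref{eq:low},\ref{eq:up}) in time,
we obtain for all $\theta\in\mathcal{K}$
\begin{align}
\av{q_t(\theta)}&\ge c\,\av{|\theta_t-\theta|_0^2}-C\sqrt h\,V-C\mu h^{-1/2}-h^{-3}\Err\;,
\label{eq:fin1}\\
\av{q_t(\theta)}&\le C\av{|\theta_t-\theta|_\nu^2}+CV+h^{-3}\Err\;.
\label{eq:fin2}
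\end{align}
In Eq.~\eqref{eq:fin1}, $\av{|\theta_t-\theta|_0^2}$ is at least the variance of $\theta_t$, and
Lemma~\ref{lem:burg} gives the lower bound in Eq.~\eqref{eq:main}. In Eq.~\eqref{eq:fin2}, we take
$\theta=\av{\theta_t}$, which lies in the closure of $\mathcal{K}$ by convexity.
Lemma~\ref{lem:coll} then gives the upper bound. The Theorem is proved.

\section{Active rotators and the Kuramoto model}
\label{sec:ex}

Consider the ensemble
\begin{equation}
\dd x_k=\bigl[\w_k-b_0\sin x_k+\e\operatorname{Im}(Ye^{-\ii x_k})\bigr]\dd t+\sigma\,\dd w_k\;,
\qquad Y=\frac1N\sum_ke^{\ii x_k}\;,
\label{eq:rot}
\end{equation}
with uniformly bounded frequencies $\w_k$ and $\e\neq0$. For $\w_k=1$ these are the active rotators
of Refs.~\onlinecite{Klinshov,PR24}, and for $b_0=0$ this is the noisy Kuramoto model. The coupling has
zero mean, and $V_f=\e^2V/2$. The force is a combination of $1$, $\cos x$, and $\sin x$, so $\alpha$ is
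a trigonometric polynomial of degree two with five coefficients to be fitted.
Corollary~\ref{cor:a} holds for any observed unit and at all parameter values, including the
transition point, transients, and switching between metastable states. In particular, $T$ may be
arbitrarily long compared with the coherence time of the collective mode.

For $b_0=0$, Eq.~\eqref{eq:char} gives
\[
a_t(x)=\e\operatorname{Im}\Bigl[\Bigl(Y'-\Bigl(\frac{\sigma^2}{2}+\ii\w_1\Bigr)Y\Bigr)e^{-\ii x}\Bigr]
-\frac{\e^2}{2}\operatorname{Im}\bigl(Y^2e^{-2\ii x}\bigr)\;.
\]
For a uniformly rotating field $Y=Re^{\ii\Omega t}$ with $\Omega\ne0$, the quantity that $Q$ tracks
tends, as $T\to\infty$, to
\[
\Var(a)=\frac{\e^2R^2}{2}\Bigl[(\Omega-\w_1)^2+\frac{\sigma^4}{4}\Bigr]+\frac{\e^4R^4}{8}\;.
\]
This is positive whenever $R>0$, even for a unit whose frequency equals that of the mean field.

\section{Common forcing and the limits of single-unit inference}
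\label{sec:lim}

\subsection{A case where the Wiener order parameter vanishes}

Let $Z$ follow an autonomous mixing flow in its stationary regime, and let
$f_k=\w+\e Z_1\sin x_k$, with $\e\neq0$ and a non-constant component $Z_1$. Given the history of $Z$,
the units are independent and forget their states exponentially fast. At large lags, the ACF of any
bounded observable $u(x_k)$ thus approaches the ACF of the conditional mean $\E[u(x_k(t))|Z]$, which
tends to zero by mixing. The same holds for cross correlations of different units. Hence $W=0$,
whatever the number of observed units.

On the other hand, $V_f=\e^2\Var(Z_1)/2$ has a positive limit as $T\to\infty$. The law of $x_1$ does
not depend on $N$, so we may let $N\to\infty$ in Eq.~\eqref{eq:main}. For choice (a) and a small fixed
$h$, the AOP of one unit then stays above a positive constant with probability tending to one. The
Theorem applies in the same way when the chaos is generated by the population itself.

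\subsection{Smooth common noise}

The Theorem remains true if $f_k$ and $F$ also depend on a random signal $\zeta(t)$, independent of
the $w_k$, with $\zeta,\dot\zeta,\ddot\zeta$ continuous and bounded by a constant. We include the whole
signal in $\mathcal{F}_0$ and append $(\zeta,\dot\zeta,\ddot\zeta)$ to $H$, so that $V$ includes their
variances. The proof takes drifts only of $f$ and $\theta$, which contain at most $\dot\zeta$. The
variance bound in Lemma~\ref{lem:coll} does not use the equation for $H$, and the auxiliary system in
Lemma~\ref{lem:win} leaves $\zeta$ unchanged. Hence all steps carry over.

\subsection{Rough common noise and hidden variables}

If the global variables are driven by white noise, no single-unit statistic can work in general. The
simplest example has units on the line. For $0<\gamma_0<\gamma_1$, let
\[
\dd x_k=(-\gamma_1x_k+Z)\,\dd t+\sigma\,\dd w_k\;,\qquad
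\dd Z=-\gamma_0Z\,\dd t+\sigma\sqrt{\gamma_1^2-\gamma_0^2}\;\dd w_0\;.
\]
In the stationary regime, $x_1$ is Gaussian with the power spectrum
\[
\frac{\sigma^2}{\gamma_1^2+\Omega^2}\Bigl(1+\frac{\gamma_1^2-\gamma_0^2}{\gamma_0^2+\Omega^2}\Bigr)
=\frac{\sigma^2}{\gamma_0^2+\Omega^2}\;.
\]
It has exactly the law of an isolated unit $\dd x=-\gamma_0x\,\dd t+\sigma\,\dd w$. Yet the variance of
the mean of the $x_k$ tends to $\sigma^2(\gamma_0^{-1}-\gamma_1^{-1})/2>0$ as $N\to\infty$. This is an
elementary instance of a drift hidden in the noise, cf.~Ref.~\onlinecite{RSW}.

The requirement that the whole state be observed cannot simply be dropped either. In the example with
a mixing flow, give each unit its own independent, unobserved copy of $Z$. The units become
independent, but the law of $x_1$ does not change. In both examples, the covariance of two
simultaneously recorded units reveals the difference.

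\section{Conclusion}
\label{sec:con}

We have shown that regularity of the mean field is not needed to infer synchrony from one unit. The
WOP separates the collective and the individual components by their different memory. The AOP
separates them by the exact relation~\eqref{eq:exact} between adjacent windows. Therefore, it
applies to collective chaos and to smooth common forcing, and its error bounds involve no coherence
time.

This extension has a price. We require a continuous record of the whole state of the unit, free of
measurement noise, and additive white noise in each variable. The WOP remains the tool for general
observables and for noise-free chaotic units under a regular mean field. Our constants are not
explicit and deteriorate as $\sigma\to0$, and the factor $h^{-3}$ indicates that long records are
needed. We do not claim that the rates are optimal, and we have not tested the method numerically.
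Unbounded state spaces, degenerate noise, and discretely sampled data remain to be studied.

\section*{Data availability}
The work is analytical; no data were generated or analyzed.

\end{document}
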